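\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Wp}{W^{1,p}}
\newcommand{\Np}{N^{1,p}}
\newcommand{\Jp}{J^{1,p}}
\newcommand{\Tp}{\Wp(X)\otimes\Wp(Y)}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

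\title{Density of tensor products in Newtonian Sobolev spaces\\
and a characterization of separability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small {\bf Abstract}.
We determine when the finite sums $\sum_k u_k(x)v_k(y)$ are dense in norm in the
Sobolev space $\Wp(X\times Y)$ on a product of metric measure spaces,
$1\le p<\infty$. Unless one of the measures is purely atomic, this happens if and
only if $\Wp(X)$ and $\Wp(Y)$ are separable. The same is true in the Beppo Levi
space $\Jp(X,Y)$. This answers a question of Eriksson-Bique, Rajala and Soultanis,
and shows that the hypothesis they proposed is also necessary. No completeness,
doubling property, Poincar\'e inequality or reflexivity is assumed, so products of
arbitrary Euclidean open sets are included.

For general $X$ and $Y$ we compute, up to a factor $2$, the distance from a given
function to the set of such sums. The main tool is a discrete convolution whose
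partition of unity depends on the function being approximated.

\medskip\noindent
\emph{Key words and phrases}: Beppo Levi space, discrete convolution,
equi-integrability, Newtonian space, noncomplete metric space, separability,
Sobolev space, tensor product.

\medskip\noindent
Mathematics Subject Classification (2020): Primary: 46E36; Secondary: 30L99,
41A65, 46E35, 46M05.}

\section{Introduction}

A Sobolev function on a rectangle can be approximated by finite sums of products
of functions of one variable, and many formulas on product spaces are proved by
checking them for such sums. On a rough space there are neither mollifiers nor
convenient bases from which to build the sums. In this paper we find out exactly
when the approximation is nevertheless possible.

Let $(X,d_X,\mu)$ and $(Y,d_Y,\nu)$ be metric measure spaces, and let $\Wp(X)$ be
the Banach space of a.e.-equivalence classes of Newtonian functions on $X$. The
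\emph{algebraic tensor product} $\Tp$ consists of the finite sums
\begin{equation}\label{eq-tensor}
 F(x,y)=\sum_{k=1}^l u_k(x)v_k(y),\qquad u_k\in\Wp(X),\ v_k\in\Wp(Y).
\end{equation}
It is contained in $\Wp(X\times Y)$, which in turn is contained in the
\emph{Beppo Levi space} $\Jp(X,Y)$. The latter consists of those
$f\in L^p(X\times Y)$ whose slices $f^y=f(\,\cdot\,,y)$ and $f_x=f(x,\,\cdot\,)$
are Sobolev functions with $p$-integrable norms. Precise definitions are given in
Sections~\ref{sect-ug} and~\ref{sect-prod}.

When $p=2$ and the energies are quadratic, the density of the tensor product is a
classical property of Dirichlet forms, see Bouleau--Hirsch~\cite[Chapter~V]{BH}.
Eriksson-Bique--Rajala--Soultanis~\cite{ERS} used it to obtain density in
$J^{1,2}(X,Y)$ whenever the two Sobolev norms are equivalent to norms given by
Dirichlet forms. Gigli--Rigoni~\cite[Assumption~3.10]{GR} made density a part of
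the standing assumption for their calculus on products, and remarked that no pair
of spaces was known to violate that assumption. The following problem was posed in
\cite[Question~1.7]{ERS} for complete spaces and $1\le p<\infty$:

\medskip
\emph{Does the separability of $\Wp(X)$ and $\Wp(Y)$ imply that $\Tp$ is dense in
$\Jp(X,Y)$?}
\medskip

Our main result gives an affirmative answer, together with the converse.

\begin{thm}\label{thm-main}
Let $1\le p<\infty$, and assume that neither $\mu$ nor $\nu$ is purely atomic.
Then the following are equivalent\/\textup{:}
\begin{enumerate}
\item\label{m-sep} $\Wp(X)$ and $\Wp(Y)$ are separable.
\item\label{m-J} $\Tp$ is dense in $\Jp(X,Y)$.
\item\label{m-W} $\Tp$ is dense in $\Wp(X\times Y)$.
\item\label{m-prod} $\Wp(X\times Y)$ is separable.
\end{enumerate}
If $\mu$ or $\nu$ is purely atomic, then \ref{m-J} and \ref{m-W} always hold.
\end{thm}

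Condition~\ref{m-sep} holds for spaces with a $p$-weak differentiable structure in
the sense of Eriksson-Bique--Soultanis~\cite{ES}, and thus for complete spaces of
finite Hausdorff dimension. Already this case was singled out as open
in~\cite{ERS}. On the other hand, Example~\ref{ex-cube} provides a compact geodesic
space $X$ for which density fails in $\Wp(X\times[0,1])$. In particular, the
assumption in~\cite{GR} can fail.

The density problem should be distinguished from the question whether
$\Wp(X\times Y)=\Jp(X,Y)$, which was studied by
Ambrosio--Gigli--Savar\'e~\cite{AGSduke}, Ambrosio--Pinamonti--Speight~\cite{APS},
Gigli--Han~\cite{GH} and in \cite{ERSweak},~\cite{ERS}. As observed in~\cite{ERS},
density implies that identity. The converse is false: for $p=2$ and $Y=[0,1]$ the
identity holds for every complete $X$, by~\cite{GH}, and so also in
Example~\ref{ex-cube}. Our subject is approximation in norm.

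The positive part of Theorem~\ref{thm-main} follows from an estimate which is valid
for all spaces. For $f\in\Jp(X,Y)$, let
\begin{equation}\label{eq-omega}
 \omega_X(f)=\inf_S\biggl(\int_Y \inf_{b\in S}\|g_{f^y-b}\|_{L^p(X)}^p\,d\nu(y)
 \biggr)^{1/p},
\end{equation}
where $S$ runs over the nonempty countable subsets of $\Wp(X)$ and $g_u$ is the
minimal $p$-weak upper gradient of $u$. Define $\omega_Y(f)$ in the same way using
the slices $f_x$, and put $\omega(f)=\omega_X(f)+\omega_Y(f)$. This number measures
how far the slices of $f$ are from lying in separable subspaces.

\begin{thm}\label{thm-dist}
Let $1\le p<\infty$ and $f\in\Jp(X,Y)$. Then
\[
 \omega(f)\le\inf_{F\in\Tp}\|f-F\|_{\Jp(X,Y)}\le 2\omega(f).
\]
In particular, $f$ belongs to the closure of $\Tp$ if and only if the maps
$y\mapsto f^y\in\Wp(X)$ and $x\mapsto f_x\in\Wp(Y)$ are essentially separably
valued.
\end{thm}

Since completeness is not required, we also obtain the following Euclidean
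statement, in which nothing is assumed about the boundaries.

\begin{cor}\label{cor-Rn}
Let $1\le p<\infty$, let $\Omega_j\subset\R^{n_j}$ be nonempty open sets, and let
$V_j$ be a dense subspace of $\Wp(\Omega_j)$, $j=1,2$. Then $V_1\otimes V_2$ is
dense in $\Wp(\Omega_1\times\Omega_2)$. In particular, if the restrictions of
$C_0^\infty$-functions on the whole space are dense for $\Omega_1$ and $\Omega_2$,
then they are dense for $\Omega_1\times\Omega_2$.
\end{cor}

Our use of equi-integrability follows the method by which
Bj\"orn--Bj\"orn--Lahti~\cite[Theorem~1.2]{BBL} extend Newtonian functions when
$p=1$. They approximate by discrete convolutions $\sum_j u_{B_j}\varphi_j$, whose
upper gradients are equi-integrable (cf.\ \cite{FHK} and~\cite{HKLL}), and let the
Dunford--Pettis theorem do the work of reflexivity. A discrete convolution in the
variable $y$ turns $f$ into a sum like~\eqref{eq-tensor}, so it is a natural
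candidate here. Two difficulties arise.

First, the gradient of a discrete convolution is normally controlled by a
Poincar\'e inequality, which we do not have. In Section~\ref{sect-conv} we instead
produce the convolution by minimizing an energy on $Y$. The result depends
nonlinearly on the averages of $f$, but its derivatives with respect to these
averages still form a partition of unity, and this controls the gradient in the
other variable. The underlying order-preserving property of minimizers is well
known, see Cipriani--Grillo~\cite{CG} and Ambrosio--Gigli--Savar\'e~\cite{AGSinv}.
Correcting one variable by an order-preserving map, so as not to spoil the other,
is a familiar device in monotonicity testing, cf.\ Halevy--Kushilevitz~\cite{HK}.

Second, weak compactness of the upper gradients only leads to convergence of
energies, which is far from convergence in norm. In Section~\ref{sect-approx} we
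make the energies of $F_i-b$ converge for finitely many prescribed functions $b$
simultaneously. If the slices of $f$ are close to these functions, then the
triangle inequality gives a norm estimate. This step is in the spirit of Kadec's
renorming of separable spaces, see \cite[Chapter~II]{DGZ}.

The necessity of separability is proved in Section~\ref{sect-nonsep} by a Cantor
type construction, reminiscent of the one used by Stegall~\cite{Stegall} in
nonseparable dual spaces.

\section{Newtonian spaces and weak compactness}\label{sect-ug}

\emph{Throughout the paper, $1\le p<\infty$, and $X=(X,d_X,\mu)$ and
$Y=(Y,d_Y,\nu)$ are metric spaces with complete Borel regular measures which are
positive and finite on balls. The metrics need not be complete.}

\medskip

The spaces $X$ and $L^p(X)$ are then separable. Positivity on balls is no real
restriction, since the Sobolev space of a separable metric space does not change
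when the space is replaced by the support of its measure. A measure is
\emph{purely atomic} if it is concentrated on a countable set.

Curves are nonconstant, compact and rectifiable, and are parameterized by arc length
unless otherwise stated. A property holds for \emph{$p$-a.e.\ curve} if there is a
Borel function $0\le\rho\in L^p(X)$ such that $\int_\gamma\rho\,ds=\infty$ for all
curves $\gamma$ for which it fails. A Borel function $g\ge0$ is an \emph{upper
gradient} of $u$ if
\begin{equation}\label{eq-ug}
 |u(\gamma(0))-u(\gamma(l_\gamma))|\le\int_\gamma g\,ds
\end{equation}
for all curves $\gamma\colon[0,l_\gamma]\to X$. A measurable $g\ge0$ is a
\emph{$p$-weak upper gradient} if \eqref{eq-ug} holds for $p$-a.e.\ curve. The
\emph{Newtonian space} $\Np(X)$ consists of the everywhere defined $p$-integrable
functions which have an upper gradient in $L^p(X)$. Each $u\in\Np(X)$ has a
$p$-weak upper gradient $g_u$ which is minimal a.e.\ among those in
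$L^p_{\rm loc}(X)$, and $g_u$ depends only on the a.e.-equivalence class of $u$.

We let $\Wp(X)\subset L^p(X)$ be the set of these classes. It is a Banach space with
the norm $\|u\|_{L^p(X)}+\|g_u\|_{L^p(X)}$, and each class has a real-valued
representative in $\Np(X)$. For the equivalence with other definitions on complete
spaces, see Ambrosio--Ikonen--Lu\v{c}i\'c--Pasqualetto~\cite{AILP}.

We use the following facts, which hold without further assumptions on $X$, see
Bj\"orn--Bj\"orn~\cite[Chapters~1 and~2]{BBbook}.
\begin{itemize}
\item[(N1)] If $u\in\Np(X)$, then for $p$-a.e.\ curve $\gamma$ the function
$u\circ\gamma$ is absolutely continuous and $|(u\circ\gamma)'|\le g_u\circ\gamma$
a.e. Conversely, any measurable $g\ge0$ with this property is a $p$-weak upper
gradient of $u$. Moreover, $g_u$ is a limit in $L^p(X)$ of upper gradients of $u$.
\item[(N2)] $\Wp(X)$ is a lattice, $g_{u+v}\le g_u+g_v$ and $g_{tu}=|t|g_u$ a.e.,
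and $g_u=g_v$ a.e.\ in the set $\{u=v\}$.
\item[(N3)] The convex cone
\[
 \K(X)=\{(u,g)\in\Wp(X)\times L^p(X): g_u\le g\text{ a.e.}\}
\]
is closed in $L^p(X)\times L^p(X)$, see \cite[Proposition~2.3]{BBbook}.
\end{itemize}
It follows from (N1) that $g_{\eta u}\le|\eta|g_u+L|u|$ if $\eta$ is bounded and
$L$-Lipschitz. Likewise, if $\mu(X)<\infty$, $u=(u_1,\dots,u_l)\in\Wp(X)^l$ and
$\Theta\in C^1(\R^l)$ has bounded gradient, then $\Theta(u)\in\Wp(X)$ and
\begin{equation}\label{eq-chain}
 g_{\Theta(u)}\le\sum_{j=1}^l|\partial_j\Theta(u)|\,g_{u_j}\quad\text{a.e.}
\end{equation}

\begin{lem}\label{lem-lsc}
Assume that $(u_i,h_i)\in\K(X)$, that $u_i\to u$ in $L^p(X)$ and that $h_i\to h$
weakly in $L^p(X)$. Then $(u,h)\in\K(X)$. If moreover $h_i\to h$ in norm, then
\[
 \|g_u\|_{L^p(X)}\le\liminf_{i\to\infty}\|g_{u_i}\|_{L^p(X)}.
\]
\end{lem}

\begin{proof}
Closed convex sets are weakly closed, which gives the first claim. For the second,
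pass to a subsequence realizing the lower limit. Since $0\le g_{u_i}\le h_i$, a
further subsequence of $g_{u_i}$ has a weak limit $g$, by reflexivity if $p>1$ and
by the Dunford--Pettis theorem if $p=1$. The first claim shows that $g_u\le g$, and
the norm is weakly lower semicontinuous.
\end{proof}

For $p=1$, the functional $\int_X g_u\,d\mu$ need not be lower semicontinuous along
sequences whose gradients are merely bounded in $L^1$. We therefore use superlinear
energies.

\begin{deff}
For $p>1$, the only \emph{admissible} function is $\Phi(t)=t^p$. For $p=1$, a
function $\Phi\colon[0,\infty)\to[0,\infty)$ is \emph{admissible} if it is convex
and strictly increasing, $\Phi(0)=0$ and $\Phi(t)/t\to\infty$ as $t\to\infty$.
\end{deff}

On a space of finite measure, the theorems of de la Vall\'ee Poussin and
Dunford--Pettis (see \cite[Chapter~1]{AFP}), or reflexivity if $p>1$, give the
following.
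\begin{itemize}
\item[(A1)] For any finitely many nonnegative $G_n\in L^p$ there is an admissible
$\Phi$ such that all $\Phi(G_n)$ are integrable.
\item[(A2)] If $\Phi$ is admissible, $G_i\ge0$ and $\sup_i\int\Phi(G_i)<\infty$,
then a subsequence of $G_i$ converges weakly in $L^p$ to some $G$, and
$\int\Phi(G)\le\liminf_i\int\Phi(G_i)$ along that subsequence.
\end{itemize}

\section{Partial gradients on $X\times Y$}\label{sect-prod}

We equip $Z=X\times Y$ with the completion $m$ of $\mu\times\nu$ and with any metric
$d$ such that $\max\{d_X,d_Y\}\le d\le d_X+d_Y$. Norms without further specification
are taken over $Z$. Functions on $X$ or on $Y$ are also regarded as functions
on~$Z$. All statements in this section have counterparts with $X$ and $Y$
interchanged.

\begin{lem}\label{lem-meas}
Let $f$ be measurable on $Z$, with $f^y\in\Wp(X)$ for a.e.\ $y$. Then there is a
measurable function $g^X_f$ on $Z$ such that $g^X_f(\,\cdot\,,y)=g_{f^y}$ a.e.\ in
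$X$, for a.e.\ $y$.
\end{lem}

\begin{proof}
By the theorems of Fubini and Pettis, $y\mapsto f^y$ is a measurable map into the
separable space $L^p(X)$. Let $0\le w\in L^{p'}(X)$ and $t\in\R$. The set
$\{u\in\Wp(X):\int_X g_uw\,d\mu<t\}$ is the projection of the Borel set
$\{(u,g)\in\K(X):\int_X gw\,d\mu<t\}$. It is thus analytic in $L^p(X)$, and hence
universally measurable \cite[Theorem~21.10]{Kechris}. It follows that
$y\mapsto g_{f^y}\in L^p(X)$ is weakly measurable, and so measurable by Pettis'
theorem. Every such map is represented by a measurable function on $Z$.
\end{proof}

\begin{deff}
The space $\Jp(X,Y)$ consists of all $f\in L^p(Z)$ such that $f^y\in\Wp(X)$ for
a.e.\ $y$, $f_x\in\Wp(Y)$ for a.e.\ $x$, and
\[
 \|f\|_{\Jp(X,Y)}:=\|f\|_p+\|g^X_f\|_p+\|g^Y_f\|_p<\infty.
\]
\end{deff}

This norm is equivalent to the one used in~\cite{ERS}.

\begin{lem}\label{lem-lsc-X}
Let $F_i,f\in\Jp(X,Y)$. If $F_i\to f$ in $L^p(Z)$ and $g^X_{F_i}\to G$ weakly in
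$L^p(Z)$, then $g^X_f\le G$ a.e.
\end{lem}

\begin{proof}
By Mazur's lemma, convex combinations of the pairs $(F_i,g^X_{F_i})$ converge to
$(f,G)$ in norm. Their slices belong to $\K(X)$, and along a subsequence they
converge in $L^p(X)\times L^p(X)$ for a.e.\ $y$. Now apply (N3).
\end{proof}

A sharper form of the next lemma, for complete spaces and $p>1$, is due to
Eriksson-Bique--Rajala--Soultanis~\cite[Theorems~1.5 and~1.6]{ERS}. The proof of the
second part follows theirs.

\begin{lem}\label{lem-norms}
If $f\in\Wp(Z)$, then $f\in\Jp(X,Y)$ and $\max\{g^X_f,g^Y_f\}\le g_f$ a.e. If
$F\in\Tp$, then $F\in\Wp(Z)$ and $g_F\le g^X_F+g^Y_F$ a.e.
\end{lem}

\begin{proof}
The slices of an upper gradient of $f$ are upper gradients of the slices of $f$. The
first part therefore follows from the last statement in (N1).

Let $F$ be as in \eqref{eq-tensor}, with real-valued Newtonian representatives
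$u=(u_1,\dots,u_l)$ and $v=(v_1,\dots,v_l)$. Fix real-valued Borel representatives
of $g_{q\cdot u}$, $q\in\Q^l$, and let
\[
 \Gamma(x,\xi)=\inf_{q\in\Q^l}\biggl(g_{q\cdot u}(x)
   +\sum_{k=1}^l|\xi_k-q_k|\,g_{u_k}(x)\biggr),\qquad\xi\in\R^l.
\]
By (N2), $\Gamma(\,\cdot\,,\xi)=g_{\xi\cdot u}$ a.e.\ for each $\xi$. Hence
$G_1(x,y):=\Gamma(x,v(y))$ is a representative of $g^X_F$, and it belongs to
$L^p(Z)$. Define a representative $G_2$ of $g^Y_F$ in the same way.

Let $\gamma=(\alpha,\beta)$ be a curve in $Z$, so that $\alpha$ and $\beta$ are
$1$-Lipschitz. If $0\le\rho\in L^p(X)$ is Borel, $B\subset Y$ is a ball and $\gamma$
lies in $X\times B$, then $\rho\chi_{X\times B}\in L^p(Z)$ and
$\int_\gamma\rho\chi_{X\times B}\,ds\ge\int_\alpha\rho\,ds$. Thus, for $p$-a.e.\
$\gamma$, the path $\alpha$ is either constant or nonexceptional in (N1) for all the
functions $q\cdot u$. For such $\gamma$, the map $u\circ\alpha$ is absolutely
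continuous, and for a.e.\ $t$,
\[
 |\xi\cdot(u\circ\alpha)'(t)|\le\Gamma(\alpha(t),\xi)\quad\text{for all }\xi\in\R^l.
\]
We take $\xi=v(\beta(t))$ and argue symmetrically for $v\circ\beta$. The Leibniz
rule gives $|(F\circ\gamma)'|\le(G_1+G_2)\circ\gamma$ a.e., and (N1) completes the
proof.
\end{proof}

By Lemma~\ref{lem-meas}, the integrand in \eqref{eq-omega} is measurable. The
infimum over $S$ is attained, namely by the union of a minimizing sequence of sets.

\begin{lem}\label{lem-omega}
Let $f,h\in\Jp(X,Y)$ and $F\in\Tp$. Then
\[
 \omega_X(f)\le\|g^X_{f-F}\|_p\quad\text{and}\quad
 |\omega_X(f)-\omega_X(h)|\le\|g^X_{f-h}\|_p.
\]
Moreover, $\omega_X(f)=0$ if and only if $\{f^y:y\notin E\}$ is separable in
$\Wp(X)$ for some $E\subset Y$ with $\nu(E)=0$.
\end{lem}

\begin{proof}
For the first inequality, let $S$ be the rational span of the functions $u_k$
in~\eqref{eq-tensor}. The second one follows from (N2) and Minkowski's inequality.
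Since $L^p(X)$ is separable, a subset of $\Wp(X)$ is separable if and only if it is
separable with respect to the seminorm $\|g_u\|_{L^p(X)}$. As the infimum over $S$
is attained, this gives the last claim.
\end{proof}

\section{Discrete convolutions without a Poincar\'e inequality}\label{sect-conv}

\emph{In this section we assume that $\nu(Y)<\infty$. We fix $M,\tau>0$, an
admissible function $\Phi$ and functions $c_1,\dots,c_N\in\Wp(Y)$, and let
\[
 \A=\Bigl\{v\in\Wp(Y):\esssup_Y v-\essinf_Y v\le2M\Bigr\},\qquad
 \E(v)=\sum_{n=1}^N\int_Y\Phi(g_{v-c_n})\,d\nu.
\]
We also assume that $\E(v)<\infty$ for some $v\in\A$.}

\medskip

The set $\A$ is a convex lattice of bounded functions, and $\E$ is convex. Both are
invariant under addition of constants. By the last part of (N2),
\begin{equation}\label{eq-modular}
 \E(\min\{v,v'\})+\E(\max\{v,v'\})=\E(v)+\E(v')\quad\text{for }v,v'\in\A.
\end{equation}
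The functions $c_n$ prevent us from truncating minimizers, and the bound on the
oscillation serves as a substitute.

\begin{lem}\label{lem-resolvent}
For every $w\in L^\infty(Y)$, the functional
\[
 I_w(v)=\E(v)+\frac1\tau\int_Y(v-w)^2\,d\nu
\]
has a unique minimizer $Rw$ in $\A$. Moreover,
\begin{enumerate}
\item\label{r-const} $R(w+t)=Rw+t$ for $t\in\R$\textup{;}
\item\label{r-mass} $\int_YRw\,d\nu=\int_Yw\,d\nu$\textup{;}
\item\label{r-order} $Rw\le Rw'$ a.e.\ if $w\le w'$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
The infimum is finite. Since
\[
 I_w\Bigl(\frac{v+v'}2\Bigr)+\frac1{4\tau}\|v-v'\|_{L^2(Y)}^2
 \le\frac{I_w(v)+I_w(v')}2,
\]
there is at most one minimizer, and every minimizing sequence $v_i$ converges in
$L^2(Y)$ to some $v$. The oscillation bound passes to $v$. It also shows that the
functions $v_i$ are uniformly bounded, so $v_i\to v$ in $L^p(Y)$. By (A2), we may
assume that each sequence $g_{v_i-c_n}$ converges weakly in $L^p(Y)$.
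Lemma~\ref{lem-lsc} and (A2) then show that $v\in\A$ and
$\E(v)\le\liminf_i\E(v_i)$. Hence $v$ is a minimizer.

Part~\ref{r-const} follows from uniqueness, and \ref{r-mass} from the fact that
$t\mapsto I_w(Rw+t)$ is minimal at $t=0$. For \ref{r-order}, let $v=Rw$ and
$v'=Rw'$. At points where $v>v'$ we have
\[
 (v-w)^2+(v'-w')^2-(v'-w)^2-(v-w')^2=2(v-v')(w'-w)\ge0.
\]
Together with \eqref{eq-modular}, this gives
\[
 I_w(\min\{v,v'\})+I_{w'}(\max\{v,v'\})\le I_w(v)+I_{w'}(v').
\]
Thus $\min\{v,v'\}$ minimizes $I_w$, and so equals $v$.
\end{proof}

Now let $Q_1,\dots,Q_l$ be a partition of $Y$ into measurable sets. For
$a\in\R^l$ we write $w_a=\sum_ja_j\chi_{Q_j}$ and $|a|_\infty=\max_j|a_j|$, and we
let $\one=(1,\dots,1)$. An ordinary discrete convolution is a linear map
$a\mapsto\sum_ja_j\varphi_j$, whose partial derivatives $\varphi_j$ form a partition
of unity. The following proposition keeps the latter property and gives up
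linearity.

\begin{prop}\label{prop-conv}
Let $\delta>0$. Then there are real-valued $\psi_k\in\A$ and a locally finite
partition of unity $\theta_k\in C_0^\infty(\R^l)$, $k\in\Z^l$, such that
\[
 \Psi(a,y)=\sum_{k\in\Z^l}\theta_k(a)\psi_k(y)\quad\text{and}\quad
 \lambda_j(a,y)=\frac{\partial\Psi}{\partial a_j}(a,y)
\]
have the following properties\/\textup{:}
\begin{enumerate}
\item\label{c-unity} For a.e.\ $y$, we have for all $a\in\R^l$ and $t\in\R$ that
\[
 \Psi(a+t\one,y)=\Psi(a,y)+t,\qquad\lambda_j(a,y)\ge0,\qquad
 \sum_{j=1}^l\lambda_j(a,y)=1.
\]
\item\label{c-mass} $\int_Y\lambda_j(a,y)\,d\nu(y)=\nu(Q_j)$ for all $a$ and $j$.
\item\label{c-bdd} $\|\Psi(a,\,\cdot\,)\|_{L^\infty(Y)}\le|a|_\infty+2\delta+2M$.
\item\label{c-energy} If $v\in\A$ and $e=\|v-w_a\|_{L^2(Y)}+2\delta\nu(Y)^{1/2}$,
then
\[
 \E(\Psi(a,\,\cdot\,))\le\E(v)+\frac{e^2}\tau\quad\text{and}\quad
 \|\Psi(a,\,\cdot\,)-v\|_{L^2(Y)}\le e+(\tau\E(v)+e^2)^{1/2}.
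\]
\end{enumerate}
\end{prop}

The interpolation formula \eqref{eq-L} below is the one underlying the Lov\'asz
extension~\cite{Lovasz}.

\begin{proof}
Let $\psi_k=Rw_{\delta k}$. By Lemma~\ref{lem-resolvent}, for a.e.\ $y$ the value
$\psi_k(y)$ is nondecreasing in each coordinate of $k$, and
$\psi_{k+\one}(y)=\psi_k(y)+\delta$ for all $k$. Taking integer parts coordinatewise,
we define
\begin{equation}\label{eq-L}
 L(\xi,y)=\int_0^1\psi_{\lfloor\xi+t\one\rfloor}(y)\,dt,\qquad\xi\in\R^l.
\end{equation}
For $y$ as above, $L(\,\cdot\,,y)$ is nondecreasing in each coordinate. The integrand
increases by $\delta$ when $t$ increases by $1$, so
$L(\xi+s\one,y)=L(\xi,y)+\delta s$ for $s\in\R$. Since
$\int_0^1\lfloor s+t\rfloor\,dt=s$, Lemma~\ref{lem-resolvent}\,\ref{r-mass} yields
\[
 \int_YL(\xi,y)\,d\nu(y)=\delta\sum_{j=1}^l\nu(Q_j)\xi_j.
\]

Choose an even function $0\le\rho\in C_0^\infty((-1,1)^l)$ with integral $1$, and let
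\[
 \theta_k(a)=\int_{\R^l}\int_0^1\chi_{k+[0,1)^l}(\xi+t\one)\,
 \rho(a/\delta-\xi)\,dt\,d\xi.
\]
These functions are smooth and nonnegative, their sum is $1$, and $\theta_k(a)=0$
unless $|a-\delta k|_\infty\le2\delta$. Moreover,
\[
 \Psi(a,y)=\int_{\R^l}L(a/\delta-\xi,y)\rho(\xi)\,d\xi.
\]
Hence \ref{c-unity} follows from the corresponding properties of $L$. We also get
$\int_Y\Psi(a,y)\,d\nu(y)=\sum_j\nu(Q_j)a_j$, and differentiation
gives~\ref{c-mass}.

Finally, fix $a$ and consider any $k$ with $\theta_k(a)>0$. The function $\psi_k$
has oscillation at most $2M$ and the same mean value as $w_{\delta k}$. It therefore
satisfies the bound in~\ref{c-bdd}. If $v\in\A$, then
$\|v-w_{\delta k}\|_{L^2(Y)}\le e$, and so by minimality
\[
 \E(\psi_k)+\frac1\tau\|\psi_k-w_{\delta k}\|_{L^2(Y)}^2\le\E(v)+\frac{e^2}\tau.
\]
Thus $\psi_k$ also satisfies both bounds in~\ref{c-energy}. All these bounds pass to
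the convex combination $\Psi(a,\,\cdot\,)$.
\end{proof}

\section{Approximation in norm}\label{sect-approx}

In this section we prove Theorem~\ref{thm-dist}. The main step is the following
simultaneous approximation.

\begin{prop}\label{prop-simult}
Assume that $\mu(X)$ and $\nu(Y)$ are finite. Let $f\in\Jp(X,Y)$ be bounded, and let
$b_1,\dots,b_N\in\Wp(X)$ and $c_1,\dots,c_N\in\Wp(Y)$. Then there are $F_i\in\Tp$
such that $F_i\to f$ in $L^p(Z)$ and
\[
 \|g^X_{F_i-b_n}\|_{L^p(A)}\to\|g^X_{f-b_n}\|_{L^p(A)},\qquad
 \|g^Y_{F_i-c_n}\|_{L^p(A)}\to\|g^Y_{f-c_n}\|_{L^p(A)}
\]
for every measurable $A\subset Z$ and $n=1,\dots,N$.
\end{prop}

\begin{proof}
Let $|f|\le M$, and put $G_n=g^X_{f-b_n}$ and $G_{N+n}=g^Y_{f-c_n}$. By (A1), there
is an admissible $\Phi$ with $\Phi(G_n)\in L^1(Z)$ for $n=1,\dots,2N$. Define $\A$
and $\E$ as in Section~\ref{sect-conv}. Then $f_x\in\A$ for a.e.\ $x$, and
\[
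 E:=\int_X\E(f_x)\,d\mu(x)=\sum_{n=1}^N\int_Z\Phi(G_{N+n})\,dm<\infty.
\]
In particular, the assumptions of Section~\ref{sect-conv} are satisfied.

Fix $0<\tau\le1$. For a partition $Q_1,\dots,Q_l$ of $Y$ into sets of positive
measure, let
\[
 u_j(x)=\frac1{\nu(Q_j)}\int_{Q_j}f(x,y)\,d\nu(y),\qquad u=(u_1,\dots,u_l).
\]
The function $\sum_ju_j\chi_{Q_j}$ is the best approximation of $f$ in $L^2(Z)$ among
the functions which are constant in $y$ on each $Q_j$. We can therefore choose the
partition, and then $0<\delta\le1$, so that
\[
 e(x):=\|f_x-w_{u(x)}\|_{L^2(Y)}+2\delta\nu(Y)^{1/2}
 \quad\text{satisfies}\quad\|e\|_{L^2(X)}\le\tau.
\]
The pairs $(f^y-b_n,G_n(\,\cdot\,,y))$ belong to the closed convex set $\K(X)$, and
hence so do their averages over $Q_j$. Thus $u_j\in\Wp(X)$ and
\begin{equation}\label{eq-average}
 g_{u_j-b_n}(x)\le\frac1{\nu(Q_j)}\int_{Q_j}G_n(x,y)\,d\nu(y)
 \quad\text{for a.e.\ }x.
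\end{equation}

With $\Psi$ from Proposition~\ref{prop-conv}, let
\[
 F(x,y)=\Psi(u(x),y)=\sum_k\theta_k(u(x))\psi_k(y).
\]
Since $|u|_\infty\le M$, the sum is finite, and $F\in\Tp$ by~\eqref{eq-chain}.
Proposition~\ref{prop-conv}\,\ref{c-bdd} gives $|F|\le3M+2$ a.e. Applying
Proposition~\ref{prop-conv}\,\ref{c-energy} with $v=f_x$ and integrating in $x$, we
obtain
\begin{equation}\label{eq-Y-est}
 \|F-f\|_2\le\tau+(\tau E+\tau^2)^{1/2}\quad\text{and}\quad
 \sum_{n=1}^N\int_Z\Phi(g^Y_{F-c_n})\,dm\le E+\tau.
\end{equation}

We turn to the variable $x$. By Proposition~\ref{prop-conv}\,\ref{c-unity}, for
a.e.\ $y$,
\[
 F^y-b_n=\Psi(u-b_n\one,y)\quad\text{and}\quad
 \lambda_j(u-b_n\one,y)=\lambda_j(u,y).
\]
The chain rule \eqref{eq-chain} thus shows that
\[
 g^X_{F-b_n}(x,y)\le\sum_{j=1}^l\lambda_j(u(x),y)\,g_{u_j-b_n}(x)\quad\text{a.e.\ in }Z.
\]
The right-hand side is a convex combination. Using Jensen's inequality twice,
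together with Proposition~\ref{prop-conv}\,\ref{c-mass} and \eqref{eq-average}, we
get for a.e.\ $x$,
\begin{equation}\label{eq-X-est}
 \int_Y\Phi(g^X_{F-b_n}(x,y))\,d\nu(y)
 \le\sum_{j=1}^l\nu(Q_j)\Phi(g_{u_j-b_n}(x))
 \le\int_Y\Phi(G_n(x,y))\,d\nu(y).
\end{equation}

Let $F_i$ be the function obtained for $\tau=1/i$, and put $G_{n,i}=g^X_{F_i-b_n}$
and $G_{N+n,i}=g^Y_{F_i-c_n}$. The functions $F_i$ are uniformly bounded and tend to
$f$ in $L^2(Z)$, and hence in $L^p(Z)$. By \eqref{eq-Y-est} and \eqref{eq-X-est},
\begin{equation}\label{eq-limsup}
 \limsup_{i\to\infty}\sum_{n=1}^{2N}\int_Z\Phi(G_{n,i})\,dm
 \le\sum_{n=1}^{2N}\int_Z\Phi(G_n)\,dm.
\end{equation}
For $p=1$, this says in particular that the partial gradients are equi-integrable.
By (A2), we can pass to a subsequence such that $G_{n,i}\to\widetilde G_n$ weakly in
$L^p(Z)$ for each $n$. Lemma~\ref{lem-lsc-X} gives $G_n\le\widetilde G_n$ a.e., so
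\[
 \int_Z\Phi(G_n)\,dm\le\int_Z\Phi(\widetilde G_n)\,dm
 \le\liminf_{i\to\infty}\int_Z\Phi(G_{n,i})\,dm.
\]
Comparing with \eqref{eq-limsup}, we see that
$\int_Z\Phi(G_{n,i})\,dm\to\int_Z\Phi(G_n)\,dm$ for each $n$. As $\Phi$ is strictly
increasing, we also see that $\widetilde G_n=G_n$ a.e.

If $p=1$, the claim follows by testing the weak convergence with $\chi_A$. If $p>1$,
weak convergence and convergence of the norms imply that $G_{n,i}\to G_n$ in
$L^p(Z)$, and the claim follows again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-dist}]
The lower bound is contained in Lemma~\ref{lem-omega}, which also shows that the last
statement follows from the two bounds. We prove the upper bound in three steps. Let
$\eps>0$.

\emph{Step 1. The measures are finite and $f$ is bounded.}
Take a countable set $S$ realizing the infimum in \eqref{eq-omega}, and add the zero
function to it. By dominated convergence, there are $b_1,\dots,b_N\in S$ and a
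measurable partition $Y_1,\dots,Y_N$ of $Y$ such that
\[
 \biggl\|\sum_{n=1}^N\chi_{X\times Y_n}\,g^X_{f-b_n}\biggr\|_p<\omega_X(f)+\eps.
\]
Choose $c_1,\dots,c_N$ similarly for $\omega_Y(f)$, increasing $N$ if necessary, and
let $F_i$ be given by Proposition~\ref{prop-simult}. Since
\[
 g^X_{F_i-f}\le\sum_{n=1}^N\chi_{X\times Y_n}\,g^X_{F_i-b_n}
   +\sum_{n=1}^N\chi_{X\times Y_n}\,g^X_{f-b_n},
\]
we conclude that $\limsup_i\|g^X_{F_i-f}\|_p\le2\omega_X(f)+2\eps$. The same holds in
the variable $y$. Thus, for large $i$, the function $F=F_i$ satisfies
\begin{equation}\label{eq-step1}
 \|F-f\|_p\le\eps\quad\text{and}\quad
 \|g^X_{F-f}\|_p+\|g^Y_{F-f}\|_p\le2\omega(f)+5\eps.
\end{equation}

\emph{Step 2. The function $f$ is bounded and vanishes outside
$B(x_0,r)\times B(y_0,r)$.}
Choose a Borel weight $0<w\le1$ on $X$ which equals $1$ on $B(x_0,r+1)$, is bounded
away from zero on bounded sets, and makes $d\mu'=w\,d\mu$ finite. Define $\nu'$ in
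the same way. Since curves are bounded, $\mu$ and $\mu'$ have the same exceptional
curve families. They also have the same null sets and the same $L^p_{\rm loc}$, and
hence give the same minimal $p$-weak upper gradients. Passing to $\mu'$ and $\nu'$
therefore does not increase $\omega(f)$, and Step~1 provides an $F$ satisfying
\eqref{eq-step1} with the norms taken with respect to $\mu'\times\nu'$. Let
\[
 \eta_r(x,y)=\bigl(1-\dist(x,B(x_0,r))\bigr)_+\bigl(1-\dist(y,B(y_0,r))\bigr)_+.
\]
Then $\eta_rF$ belongs to the tensor product for the original measures. The function
$\eta_rF-f=\eta_r(F-f)$ and its partial gradients vanish a.e.\ outside
$B(x_0,r+1)\times B(y_0,r+1)$. Inside this set the two product measures agree, and
$g^X_{\eta_r(F-f)}\le g^X_{F-f}+|F-f|$, with a similar estimate in $y$. Hence
\[
 \|\eta_rF-f\|_{\Jp(X,Y)}\le2\omega(f)+8\eps.
\]

\emph{Step 3. General $f$.}
Let $f_{(r)}=\eta_r\max\{\min\{f,r\},-r\}$. Then $g^X_{f-f_{(r)}}\le2g^X_f+|f|$, and
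by (N2) this partial gradient vanishes a.e.\ in the set where $\eta_r=1$ and
$|f|\le r$. The same is true in the variable $y$. By dominated convergence,
$f_{(r)}\to f$ in $\Jp(X,Y)$ as $r\to\infty$. Step~2 gives the upper bound for each
$f_{(r)}$, and both sides of that bound are continuous on $\Jp(X,Y)$, by
Lemma~\ref{lem-omega}.
\end{proof}

\section{Nonseparable factors}\label{sect-nonsep}

We now show that any failure of separability in one factor is detected by a Sobolev
function on the product.

\begin{thm}\label{thm-nonsep}
Assume that $\Wp(X)$ is not separable and that $\nu$ is not purely atomic. Then there
is $f\in\Wp(X\times Y)$ with $\omega_X(f)>0$.
\end{thm}

\begin{proof}
We build one binary tree in $Y$ and another in $\Wp(X)$, and then combine them.
Below, $s$ runs over the finite words in the letters $0$ and $1$, and $|s|$ is the
length of $s$.

\emph{The tree in $Y$.}
There are at most countably many points of positive measure. Hence there is a bounded
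closed set $K_\varnothing$ with $\nu(K_\varnothing)>0$ on which $\nu$ is nonatomic.
Given $K_s$, choose closed sets $K_{s0},K_{s1}\subset K_s$ such that
\[
 r_s:=\dist(K_{s0},K_{s1})>0\quad\text{and}\quad
 \tfrac12(1-2^{-|s|-1})\nu(K_s)\le\nu(K_{si})\le\tfrac12\nu(K_s),\quad i=0,1.
\]
To do so, split $K_s$ into two Borel sets of equal measure, take large closed subsets
of them, and remove from the second a thin open neighbourhood of the first. The set
$K=\bigcap_n\bigcup_{|s|=n}K_s$ has positive measure. Each $y\in K$ determines an
infinite word $\sigma(y)$, whose initial segments $\sigma_n(y)$ satisfy
$y\in K_{\sigma_n(y)}$. Every fibre of $\sigma$ has measure zero. Define
\[
 \varphi_\varnothing=(1-\dist(\,\cdot\,,K_\varnothing))_+\quad\text{and}\quad
 \varphi_{si}=\varphi_s\,\bigl(1-2\dist(\,\cdot\,,K_{si})/r_s\bigr)_+.
\]
Then $\varphi_s=1$ on $K_s$ and $\varphi_{s0}+\varphi_{s1}\le\varphi_s$. All these
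functions vanish outside a fixed ball $B$. Let $L_n\ge1$ be a common Lipschitz
constant for the functions $\varphi_s$ with $|s|=n$.

\emph{The tree in $\Wp(X)$.}
As in the proof of Lemma~\ref{lem-omega}, $\Wp(X)$ is not separable with respect to
the seminorm $\|g_u\|_{L^p(X)}$. Hence there are $\eps>0$ and an uncountable set
$U\subset\Wp(X)$ such that $\|g_{u-v}\|_{L^p(X)}>\eps$ for distinct $u,v\in U$. The
set $P=\{(u,g_u):u\in U\}$ lies in $\K(X)$, which is a complete separable metric
space with the sum norm of $L^p(X)\times L^p(X)$. After removing countably many
points, we may assume that $P$ has no isolated points. By the second part of
Lemma~\ref{lem-lsc}, the set
\[
 \mathcal O=\{((u,g),(v,h))\in\K(X)\times\K(X):\|g_{u-v}\|_{L^p(X)}>\eps\}
\]
is relatively open. We can therefore recursively choose closed balls $D_s$ in
$\K(X)$, with centres $(u_s,g_{u_s})\in P$ and positive radii at most
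$4^{-|s|}/L_{|s|+1}$, such that
\begin{equation}\label{eq-balls}
 D_{s0}\cup D_{s1}\subset D_s\quad\text{and}\quad D_{s0}\times D_{s1}\subset\mathcal O.
\end{equation}
Indeed, take two distinct points of $P$ in the corresponding open ball and use
sufficiently small radii. Put $w_\varnothing=u_\varnothing$ and $w_{si}=u_{si}-u_s$.
The bound on the radii shows that
\[
 G=g_{u_\varnothing}+\sum_s\sum_{i=0}^1|g_{u_{si}}-g_{u_s}|\quad\text{and}\quad
 H=\sum_sL_{|s|}|w_s|
\]
belong to $L^p(X)$. Note that $g_{u_s}\le G$ a.e.\ for every $s$.

\emph{The function $f$.}
Let
\[
 F_n=\sum_{|s|\le n}w_s\varphi_s
 =\sum_{|s|<n}u_s(\varphi_s-\varphi_{s0}-\varphi_{s1})+\sum_{|s|=n}u_s\varphi_s
 \in\Tp.
\]
The first expression shows that $g^Y_{F_n}(x,y)\le H(x)\chi_B(y)$ and that $F_n$
converges in $L^p(Z)$ to $f=\sum_sw_s\varphi_s$. In the second expression, the
coefficients of the functions $u_s$ are nonnegative with sum $\varphi_\varnothing$,
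so $g^X_{F_n}(x,y)\le G(x)\chi_B(y)$. By Lemma~\ref{lem-norms},
$(F_n,(G+H)\chi_B)\in\K(Z)$. Hence $f\in\Wp(Z)$, by (N3).

If $y\in K$, then $F_n^y=u_{\sigma_n(y)}$. The centres of the nested balls
$D_{\sigma_n(y)}$ converge to a point lying in all of them, and the first component
of that point is $f^y$. By \eqref{eq-balls},
\[
 \|g_{f^y-f^{y'}}\|_{L^p(X)}>\eps\quad\text{if }y,y'\in K\text{ and }
 \sigma(y)\ne\sigma(y').
\]
Whenever $\nu(E)=0$, the set $\sigma(K\setminus E)$ is uncountable, and so
$\{f^y:y\notin E\}$ is not separable. Lemma~\ref{lem-omega} gives $\omega_X(f)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
\ref{m-sep} $\Rightarrow$ \ref{m-J} This follows from Theorem~\ref{thm-dist}.

\ref{m-J} $\Rightarrow$ \ref{m-W} Let $f\in\Wp(Z)\subset\Jp(X,Y)$, and choose
$F_i\in\Tp$ converging to $f$ in $\Jp(X,Y)$. By Lemma~\ref{lem-norms}, $F_i$ is a
Cauchy sequence in $\Wp(Z)$. Its limit there must be $f$.

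\ref{m-W} $\Rightarrow$ \ref{m-sep} Suppose, say, that $\Wp(X)$ is not separable. By
Theorem~\ref{thm-dist}, the function $f$ in Theorem~\ref{thm-nonsep} has positive
distance to $\Tp$ in $\Jp(X,Y)$. By Lemma~\ref{lem-norms}, the same is true in
$\Wp(Z)$.

\ref{m-sep} $\Rightarrow$ \ref{m-prod} The bilinear map $(u,v)\mapsto uv$ from
$\Wp(X)\times\Wp(Y)$ to $\Wp(Z)$ is bounded, by Lemma~\ref{lem-norms}. Its range is
thus separable, and it has dense span since \ref{m-sep} implies~\ref{m-W}.

\ref{m-prod} $\Rightarrow$ \ref{m-sep} Fix a nonzero $v\in\Wp(Y)$. By
Lemma~\ref{lem-norms}, $u\mapsto uv$ is an isomorphic embedding of $\Wp(X)$ into
$\Wp(Z)$. The same argument applies to $\Wp(Y)$.

Finally, assume that $\nu$ is concentrated on a countable set $D$. Then clearly
$\omega_X\equiv0$. Every curve spends zero length in $D$, see
\cite[Lemma~7.6]{BBL}. Hence $\rho=\infty\chi_{Y\setminus D}$, which vanishes a.e.,
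has infinite integral along every curve. It follows that $g_v=0$ for all
$v\in\Wp(Y)$, and so $\omega_Y\equiv0$. Theorem~\ref{thm-dist} gives \ref{m-J}, and
\ref{m-W} follows as above.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Rn}]
For an open set $\Omega\subset\R^n$ with the Euclidean metric and Lebesgue measure,
$\Wp(\Omega)$ is the classical Sobolev space and $g_u=|\nabla u|$, see
Haj\l asz~\cite[Theorem~7.13]{Haj}. It is separable, being isomorphic to a subspace
of $L^p(\Omega)^{n+1}$. The claim follows from Theorem~\ref{thm-main} and the
continuity of $(u,v)\mapsto uv$.
\end{proof}

By induction, the implications \ref{m-sep} $\Rightarrow$ \ref{m-W} and
\ref{m-sep} $\Rightarrow$ \ref{m-prod} extend to any finite number of factors. We
conclude with an infinite product of intervals for which density fails. Cubes of this
type are known to give nonreflexive Sobolev spaces, cf.\
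Ambrosio--Colombo--Di Marino~\cite{ACD}.

\begin{example}\label{ex-cube}
Let $X=\prod_{n=1}^\infty[0,2^{-n}]$, with the $\ell^1$-metric and the product $\mu$
of the normalized Lebesgue measures. This space is compact and geodesic. For each
infinite word $\sigma$ in $0$ and $1$, the function
$u_\sigma(x)=\sum_n\sigma_nx_n$ is $1$-Lipschitz, where $\sigma_n$ now denotes the
$n$th letter. Suppose that $\sigma_n\ne\sigma'_n$, and let $g$ be an upper gradient
of $u_\sigma-u_{\sigma'}$. Then $g$ has mean value at least $1$ on every maximal
segment in the $n$th coordinate direction, so $\int_Xg\,d\mu\ge1$. Thus
$\|g_{u_\sigma-u_{\sigma'}}\|_{L^p(X)}\ge1$ whenever $\sigma\ne\sigma'$, and $\Wp(X)$
is not separable.

By Theorem~\ref{thm-main}, the tensor product $\Wp(X)\otimes\Wp([0,1])$ is not dense
in $\Wp(X\times[0,1])$ for any $1\le p<\infty$.
\end{example}

\begin{thebibliography}{99}

\bibitem{ACD} {\sc Ambrosio, L., Colombo, M.} and {\sc Di Marino, S.}, Sobolev spaces
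in metric measure spaces: reflexivity and lower semicontinuity of slope, in
\emph{Variational Methods for Evolving Objects}, Adv. Stud. Pure Math. {\bf 67},
pp.~1--58, Math. Soc. Japan, Tokyo, 2015.

\bibitem{AFP} {\sc Ambrosio, L., Fusco, N.} and {\sc Pallara, D.}, \emph{Functions of
Bounded Variation and Free Discontinuity Problems}, Oxford Univ. Press, 2000.

\bibitem{AGSinv} {\sc Ambrosio, L., Gigli, N.} and {\sc Savar\'e, G.}, Calculus and
heat flow in metric measure spaces and applications to spaces with Ricci bounds from
below, \emph{Invent. Math.} {\bf 195} (2014), 289--391.

\bibitem{AGSduke} {\sc Ambrosio, L., Gigli, N.} and {\sc Savar\'e, G.}, Metric measure
spaces with Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.}
{\bf 163} (2014), 1405--1490.

\bibitem{AILP} {\sc Ambrosio, L., Ikonen, T., Lu\v{c}i\'c, D.} and
{\sc Pasqualetto, E.}, Metric Sobolev spaces I: Equivalence of definitions,
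\emph{Milan J. Math.} {\bf 92} (2024), 255--347.

\bibitem{APS} {\sc Ambrosio, L., Pinamonti, A.} and {\sc Speight, G.}, Tensorization
of Cheeger energies, the space $H^{1,1}$ and the area formula for graphs,
\emph{Adv. Math.} {\bf 281} (2015), 1145--1177.

\bibitem{BBbook} {\sc Bj\"orn, A.} and {\sc Bj\"orn, J.}, \emph{Nonlinear Potential
Theory on Metric Spaces}, EMS Tracts Math. {\bf 17}, Eur. Math. Soc., Z\"urich, 2011.

\bibitem{BBL} {\sc Bj\"orn, A., Bj\"orn, J.} and {\sc Lahti, P.}, Removable sets for
Newtonian Sobolev spaces and a characterization of $p$-path almost open sets,
\emph{Rev. Mat. Iberoam.} {\bf 39} (2023), 1143--1180.

\bibitem{BH} {\sc Bouleau, N.} and {\sc Hirsch, F.}, \emph{Dirichlet Forms and
Analysis on Wiener Space}, de Gruyter, Berlin, 1991.

\bibitem{CG} {\sc Cipriani, F.} and {\sc Grillo, G.}, Nonlinear Markov semigroups,
nonlinear Dirichlet forms and applications to minimal surfaces,
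\emph{J. Reine Angew. Math.} {\bf 562} (2003), 201--235.

\bibitem{DGZ} {\sc Deville, R., Godefroy, G.} and {\sc Zizler, V.}, \emph{Smoothness
and Renormings in Banach Spaces}, Longman, Harlow, 1993.

\bibitem{ERSweak} {\sc Eriksson-Bique, S., Rajala, T.} and {\sc Soultanis, E.},
Tensorization of $p$-weak differentiable structures, arXiv:2206.05046.

\bibitem{ERS} {\sc Eriksson-Bique, S., Rajala, T.} and {\sc Soultanis, E.},
Tensorization of quasi-Hilbertian Sobolev spaces, \emph{Rev. Mat. Iberoam.} {\bf 40}
(2024), 565--580. (Numbering as in arXiv:2209.03040.)

\bibitem{ES} {\sc Eriksson-Bique, S.} and {\sc Soultanis, E.}, Curvewise
characterizations of minimal upper gradients and the construction of a Sobolev
differential, \emph{Anal. PDE} {\bf 17} (2024), 455--498.

\bibitem{FHK} {\sc Franchi, B., Haj\l asz, P.} and {\sc Koskela, P.}, Definitions of
Sobolev classes on metric spaces, \emph{Ann. Inst. Fourier} {\bf 49} (1999),
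1903--1924.

\bibitem{GH} {\sc Gigli, N.} and {\sc Han, B.-X.}, Sobolev spaces on warped products,
\emph{J. Funct. Anal.} {\bf 275} (2018), 2059--2095.

\bibitem{GR} {\sc Gigli, N.} and {\sc Rigoni, C.}, Recognizing the flat torus among
${\rm RCD}^*(0,N)$ spaces via the study of the first cohomology group,
arXiv:1705.04466.

\bibitem{Haj} {\sc Haj\l asz, P.}, Sobolev spaces on metric-measure spaces, in
\emph{Heat Kernels and Analysis on Manifolds, Graphs, and Metric Spaces}, Contemp.
Math. {\bf 338}, pp.~173--218, Amer. Math. Soc., Providence, RI, 2003.

\bibitem{HKLL} {\sc Hakkarainen, H., Kinnunen, J., Lahti, P.} and
{\sc Lehtel\"a, P.}, Relaxation and integral representation for functionals of linear
growth on metric measure spaces, \emph{Anal. Geom. Metr. Spaces} {\bf 4} (2016),
288--313.

\bibitem{HK} {\sc Halevy, S.} and {\sc Kushilevitz, E.}, Testing monotonicity over
graph products, \emph{Random Structures Algorithms} {\bf 33} (2008), 44--67.

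\bibitem{Kechris} {\sc Kechris, A. S.}, \emph{Classical Descriptive Set Theory},
Springer, New York, 1995.

\bibitem{Lovasz} {\sc Lov\'asz, L.}, Submodular functions and convexity, in
\emph{Mathematical Programming: The State of the Art}, pp.~235--257, Springer,
Berlin, 1983.

\bibitem{Stegall} {\sc Stegall, C.}, The Radon--Nikod\'ym property in conjugate Banach
spaces, \emph{Trans. Amer. Math. Soc.} {\bf 206} (1975), 213--223.

\end{thebibliography}

\end{document}
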